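# A Dichotomy for Boolean Holant over Finite Fields of Odd Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify Boolean Holant problems for every finite set of signatures over a finite field of odd characteristic $p$. Neither symmetry nor an auxiliary signature is assumed. Each problem is polynomial-time computable or $\mathsf{Mod}_p\mathsf P$-hard. The criterion is decidable, and it is the seven-case criterion of the complex dichotomy read in characteristic $p$. In particular, the binary-disequality dichotomy of Liu and Meng holds modulo every odd prime. The proof uses matrix inverses in place of interpolation and positivity, and needs no computer enumeration.

## 1. Introduction

A counting problem given by local constraints is a sum of products, so it can be posed over any field. For Boolean counting CSP, the classifications in characteristic zero [CH96, CLX14] have modular counterparts, due to Faben [Fab08] and to Guo, Huang, Lu, and Xia [GHLX11].

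Holant problems [CLX09] do not supply the equality signatures of counting CSP. Their classification passed through symmetric signatures [CGW16], pinned problems [CLX18, Bac21], real signatures [SC20], Eulerian orientations [MWX25, GSS26], and sets with an odd-arity signature [MWXZ25]. Liu and Meng [LM26] classified complex sets containing binary disequality. Liu, Meng, and Wang [LMW26] removed that assumption, and Zhou [Zho26] treated every finite domain. In all these results the weights have characteristic zero.

Much less is known for modular Holant problems. Guo, Lu, and Valiant [GLV13] classified symmetric signatures modulo two. Valiant's planar algorithm modulo seven [Val06] shows that a single odd prime can create a tractable case. We know of no earlier classification of arbitrary signatures modulo an odd prime, even with disequality supplied.

**The problem and main results.** Fix an odd prime $p$ and put $k=\overline{\mathbb F}_p$. A signature is a function $f:\{0,1\}^n\to k$. For a fixed finite set $\mathcal F$, the problem $\operatorname{Holant}(\mathcal F)$ takes a multigraph with ordered incidences and vertex labels $f_v\in\mathcal F$. It evaluates
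$$\sum_{\sigma:E\to\{0,1\}}\ \prod_v f_v(\sigma|_{E(v)}).$$
We call it *$\mathsf{Mod}_p\mathsf P$-hard* if counting satisfying assignments modulo $p$ has a polynomial-time Turing reduction to it. Section 2 defines the criterion $\mathsf{Tract}$ over $k$.

**Theorem 1.1 (Holant dichotomy in odd characteristic).** *For every odd prime $p$ and every finite set $\mathcal F$ of $\overline{\mathbb F}_p$-valued Boolean signatures, $\operatorname{Holant}(\mathcal F)$ is polynomial-time computable if $\mathsf{Tract}(\mathcal F)$ holds, and is $\mathsf{Mod}_p\mathsf P$-hard otherwise. The criterion is decidable.*

**Corollary 1.2 (Binary disequality).** *Let $X$ be binary disequality. Then $\operatorname{Holant}(\mathcal F\cup\{X\})$ is polynomial-time computable if $\mathcal F\cup\{X\}$ lies in $\langle\mathscr T\rangle$ or is $\mathscr A$-, $\mathscr P$-, or $\mathscr L$-transformable. Otherwise it is $\mathsf{Mod}_p\mathsf P$-hard.*

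Thus no odd prime, however small, creates a new kind of tractable problem on general graphs. We make no claim in characteristic two.

**From interpolation to inverses.** The complex proofs interpolate from binaries of infinite order, and use norms or computed tables for the remaining groups. Over $k$ every invertible matrix has finite order, groups such as $\mathrm{PGL}_2(\mathbb F_q)$ occur, and there is no positivity. In exchange, the inverse of every invertible gadget is a gadget.

We first classify sets that can copy a bit, and then sets with a unary. Without unaries, we show that every quaternary gadget is a product of two binaries. The main step conjugates the swap of two wires and uses the Cayley–Hamilton identity to produce a flattening of rank two. Finally, a higher-arity irreducible signature forces the Pauli group, and the Pauli group forces an affine basis.

Several ideas come from earlier work. Binary groups organize the proofs in [Xia26, LM26]. Cards, matching products, and the weight-two graph of Section 6 are from [LM26]. Tensor factors and self-loop descent follow [LW18, MWXZ25], and charge divisibility follows [LMW26]. Replication from one occurrence appears in [SC20] and in [LM26], which attributes it to the authors of [MWXZ25]. Lemma 2.2 is a finite-field analogue of the nonvanishing results of [CY25]. Sections 3 and 4 adapt arguments of [CLX14, Bac21]. The six- and eight-input cores met in Section 6 were found in [CFS20, SC20].

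## 2. Classification results and reductions

### 2.1 The criterion

Put $V=k^2$. Fix $\zeta\in k$ of order eight and let $i=\zeta^2$. Write $I$ for the identity and
$$X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \varepsilon=ZX,\quad K=\frac1{\zeta+\zeta^{-1}}\begin{pmatrix}1&1\\i&-i\end{pmatrix}.$$
Zero and nullary input signatures are removed. Outside sums, we ignore nonzero scalars. We write $\delta_x$ for the point mass at $x$, $\bar x$ for the complement of $x$, and $\mu_\nu$ for the $\nu$-th roots of unity.

A signature is a tensor in $V^{\otimes n}$, and edges contract by $u\cdot v=u^{\mathsf T}v$. In the basis formed by the columns of $S$, it has coordinates $S^{-1}f$, and edges contract against the *Gram matrix* $S^{\mathsf T}S$. In *$K$-coordinates* the Gram matrix is $X$.

In $K$-coordinates, the *charge* of a string is its number of ones minus its number of zeros. A string is *balanced* if its charge is zero. A signature is *EO* if its support is balanced, and *single-weight* if its support has one charge. A set is *two-sided* if both signs of charge occur in its supports, and *one-sided* otherwise.

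We use the following classes.

- $\mathscr T$ consists of the signatures of arity at most two, and $\mathscr M$ of those supported on weights at most one. Angle brackets denote tensor closure.
- $\mathscr P$ consists of products of unaries, binary equalities, and binary disequalities.
- $\mathscr A$ consists of the functions $\lambda i^{Q(x)}$ on an affine support, where $Q$ is quadratic modulo four with even mixed coefficients.
- $\mathscr L$ consists of the $f$ with $\zeta^{\sum_j\alpha_jx_j}f(x)\in\mathscr A$ for every $\alpha\in\operatorname{supp}f$.

A set is *transformable* to a class if one basis puts both its members and the Gram matrix in that class.

For an EO signature $g$ and a pairing $\pi$ of its inputs, $g^\pi$ is obtained by substituting $z_j,\bar z_j$ on the $j$-th pair. An EO set satisfies $\mathsf{EOTract}$ if two conditions hold. First, all $g^\pi$ lie in $\mathscr A$, or all lie in $\mathscr P$. Second, there is a common sign such that the XOR of three support strings of any member is in its support or has nonzero charge of that sign.

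Following [MWXZ25, LM26], $\mathsf{Tract}(\mathcal F)$ means that one of seven cases holds. Here $\widehat{\mathcal F}=K^{-1}\mathcal F$.

1. $\widehat{\mathcal F}$ is one-sided and its restrictions to balanced strings satisfy $\mathsf{EOTract}$.
2. $\widehat{\mathcal F}$ is two-sided, its members are single-weight, and they satisfy $\mathsf{EOTract}$ after each is balanced by tensoring with copies of $\delta_0$ or $\delta_1$.
3. $\mathcal F\subseteq\langle\mathscr T\rangle$.
4. $\widehat{\mathcal F}\subseteq\langle\mathscr M\rangle$ or $X\widehat{\mathcal F}\subseteq\langle\mathscr M\rangle$.
5. $\mathcal F$ is $\mathscr A$-transformable.
6. $\mathcal F$ is $\mathscr P$-transformable.
7. $\mathcal F$ is $\mathscr L$-transformable.

### 2.2 Imported results and algorithms

**(I1)** Counting solutions modulo $p$ of a Boolean CSP with a non-affine relation is $\mathsf{Mod}_p\mathsf P$-hard [Fab08]. So is the permanent modulo $p$ [Val79].

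**(I2)** With complex algebraic weights, evaluation is polynomial for $\mathscr A$ and for $\mathscr L$ [CLX14, CLX18]. It is also polynomial for $\mathsf{EOTract}$ sets with disequality edges [MWX25, GSS26].

**(I3)** Let $\#\mathrm{CSP}_d$ require the number of occurrences of each variable to be divisible by $d$, and let $\mathcal G$ be a finite complex algebraic set. If $\delta_0,\delta_1\in\mathcal G$, then $\#\mathrm{CSP}_2(\mathcal G)$ is $\#\mathsf P$-hard unless $\mathcal G\subseteq\mathscr P$, $\mathcal G\subseteq\mathscr L$, or $\operatorname{diag}(1,\alpha)\mathcal G\subseteq\mathscr A$ for some $\alpha\in\mu_8$ [CLX18]. If $X\in\mathcal G$, then $\#\mathrm{CSP}_d(\mathcal G)$ is $\#\mathsf P$-hard unless $\mathcal G\subseteq\mathscr P$ or $\operatorname{diag}(1,\alpha)\mathcal G\subseteq\mathscr A$ for some $\alpha\in\mu_{4d}$ [CFS20, Theorem 5.3].

**(I4)** A finite irreducible subgroup of $\mathrm{PGL}_2(k)$ contains a Klein four-group or is dihedral of order $2\nu$ with $\nu\ge3$ odd [Dic01]. An involution of a finite group that commutes with none of its other conjugates is central modulo a normal subgroup of odd order [Gla66]. Groups of odd order are solvable [FT63].

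**Proposition 2.1.** *The criterion is decidable. If it holds, $\operatorname{Holant}(\mathcal F)$ is polynomial-time computable.*

*Proof.* Cases 1–4 are finite tests. Transformability is the solvability over $k$ of one of finitely many polynomial systems, which Gröbner bases decide.

For cases 3 and 4, split the signatures into factors. Case 3 leaves paths and cycles. In case 4, a component with more edges than vertices has value zero, and the others have at most one cycle. For $\mathscr P$, propagate one bit through each component. For $\mathscr A$ and $\mathscr L$, scale the entries into $\mu_8\cup\{0\}$, lift them to $\mathbb Z[\zeta_8]$, apply (I2), and reduce modulo a prime above $p$.

The total charge of a contributing assignment is zero. Case 1 therefore reduces to an EO instance. So does case 2, by pairing the added pins, unless unequal numbers of them make the value zero.

In an $\mathsf{EOTract}$ instance, the XOR of three contributing assignments again contributes, since the local charges share a sign and sum to zero. The local strings occurring at a vertex thus form an affine set of balanced strings. We compute this set by applying (I2) to the support indicators together with $\delta_0\otimes\delta_1$, which pins an edge. The coordinates of a balanced affine set split into complementary pairs, as one sees by expanding $\sum_j(-1)^{x_j}=0$ in characters. Restrict each vertex to such a pairing. The value is unchanged, and the new instance is over $\mathscr A$ or over $\mathscr P$. ∎

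### 2.3 The available signatures

**Lemma 2.2.** *Let $\mathcal G$ be two-sided or EO. Let $s\neq0$ be a signature, assumed EO if $\mathcal G$ is. Some closed network over $\mathcal G\cup\{s\}$ contains $s$ and has nonzero value.*

*Proof.* In $K$-coordinates,
$$X_{12}X_{34}+X_{14}X_{23}-X_{13}X_{24}=2(\delta_{0101}+\delta_{1010}).$$
So a linear combination of bare edges can restrict two inputs to equal bits, or to unequal bits. Some tensor product of copies of $s$ and members of $\mathcal G$, containing $s$, has a balanced support string $y$. Restrict it to $\alpha\delta_y+\beta\delta_{\bar y}$, with $\alpha\ne0$. Joining the zeros of $y$ to its ones gives $\alpha+\beta$. Joining two copies gives $2\alpha\beta$. One of these is nonzero. ∎

If $\mathcal F$ is one-sided, let $\mathcal F^\circ$ consist of its balanced restrictions. Otherwise let $\mathcal F^\circ=\mathcal F$. The two Holant problems are equivalent. Let $\mathcal C$ be the least set containing $\mathcal F^\circ$ and the bare edge that is closed under gadgets, scalars, and two further rules.

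- *Factors:* if $0\ne f\otimes g\in\mathcal C$, then $f,g\in\mathcal C$.
- *Replication:* if attaching some tensor $t\ne0$ to inputs of a member gives $t\otimes g$, then $g\in\mathcal C$.

**Lemma 2.3.** *The Holant problem of every finite subset of $\mathcal C$ reduces to $\operatorname{Holant}(\mathcal F)$. The set $\mathcal C$ is two-sided or EO. If $\mathcal F^\circ$ is EO, all members of $\mathcal C$ are single-weight.*

*Proof.* We apply one rule at a time to a finite set $\mathcal G$ that is two-sided or EO. By Lemma 2.2, contraction is nondegenerate on the span of the $r$-ary gadget signatures. Hence constantly many queries determine the signature of any network with $r$ dangling edges. We may therefore allow a bounded number of vertices carrying arbitrary fixed tensors.

For replication, a chain supplies any number of copies of $g$. It uses one $t$ at its start and one tensor closing its end.

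For factors, suppose first that $\mathcal G$ is two-sided or $g$ is EO. Lemma 2.2 gives a nonzero network with $r\ge1$ copies of $g$. Replacing them by $f\otimes g$ realizes $f^{\otimes r}$, and fewer than $r$ copies of $f$ remain to be supplied. The same applies to $g$. Otherwise $\mathcal G$ is EO and $f,g$ have opposite nonzero charges. Then an instance vanishes unless its copies of $f$ and $g$ can be paired. Adding both factors makes the set two-sided.

Comparing extreme charges shows that replication preserves being EO, and that all rules preserve being single-weight. ∎

**Lemma 2.4.** *Work in $K$-coordinates.*

(a) *If the three self-loops on a triple of inputs annihilate $f$, then every support string of $f$ is constant on the triple.*

(b) *The charges of support strings in $\mathcal C$ form a subgroup of $\mathbb Z$. For each $c\ne0$ in it, some member of arity $|c|$ is nonzero on the constant string of charge $c$.*

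*Proof.* In (a), the entries at $100,010,001$ have pairwise sums zero, so they vanish. The same holds at their complements. In (b), tensor products add charges, and a subsemigroup of $\mathbb Z$ with both signs is a group. By (a), self-loops can shorten a nonconstant support string while preserving its charge. ∎

Grouping inputs into ordered pairs, called *wires*, makes a signature an operator. Products, partial traces, and transposition of a wire are gadgets. Entries lie in a finite field, so every operator has an idempotent power, and $\mathcal C$ is closed under inverses. To *dress* a signature is to attach invertible binaries of $\mathcal C$ to its inputs.

**From now on, assume that $\operatorname{Holant}(\mathcal F)$ is not $\mathsf{Mod}_p\mathsf P$-hard.** We derive $\mathsf{Tract}(\mathcal F)$. The assumption implies $\mathsf{FP}\ne\#\mathsf P$, since otherwise every problem would be $\mathsf{Mod}_p\mathsf P$-hard.

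## 3. From a copying signature to a signature-set dichotomy

We say that $\mathcal C$ *copies* if it contains a two-wire operator $\Pi=e_0\otimes e_0+e_1\otimes e_1$, where $e_0,e_1$ are complementary rank-one idempotents.

A *two-bundle signature* is supported on $\{x,\bar x\}\times\{y,\bar y\}$, where $x$ has at least two bits and $y$ at least one, and has an invertible $2\times2$ coefficient matrix.

**Lemma 3.1.** *If $\mathcal C$ contains a two-bundle signature in a basis with monomial Gram matrix, then $\mathcal C$ copies.*

*Proof.* Join two copies along the second bundle. A power of the resulting operator is the coordinate projection onto $\delta_x,\delta_{\bar x}$. Tracing all but two wires gives $\Pi$ or $e_0\otimes e_1+e_1\otimes e_0$. Two copies of the latter sharing a traced wire give $\Pi$. ∎

Suppose $\mathcal C$ copies, and write $e_j=a_j\otimes a_j^*$ using dual bases. Feeding $a_j$ into one wire of $\Pi$ replicates $e_j$. So all $a_j,a_j^*$ belong to $\mathcal C$.

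Let $\mathcal D$ be the set of functions whose diagonal operator in the basis $(a_0,a_1)$ belongs to $\mathcal C$. It is closed under products, pinning, identification of variables, and summation, and its counting CSPs reduce to our problem. A power of a function is its support indicator. By (I1), all supports in $\mathcal D$ are affine.

Let $\Lambda$ be the group of $\lambda\ne0$ with $(1,\lambda)\in\mathcal D$. The *cross-ratio* of a nowhere-zero binary $m$ is $m_{00}m_{11}/(m_{01}m_{10})$.

**Lemma 3.2.** *If $\Lambda\subseteq\mu_4$, then $\mathcal D\subseteq\mathscr A$. Otherwise $\mathcal D\subseteq\mathscr P$.*

*Proof.* Let $m\in\mathcal D$ have cross-ratio $c\ne1$. Dividing by its pinnings gives $m=\left(\begin{smallmatrix}1&1\\1&c\end{smallmatrix}\right)$. The second row of $m^{-1}$ shows that $-1\in\Lambda$. The matrix $mZm$ has entries $0,1-c,1-c,1-c^2$, so affine support forces $c=-1$. For $\lambda\in\Lambda\setminus\{\pm1\}$, the matrix $m\operatorname{diag}(1,\lambda)m$ has cross-ratio $(1+\lambda)^2/(1-\lambda)^2\neq1$. This must be $-1$, so $\lambda^2=-1$. Thus all cross-ratios are $\pm1$, and $-1$ occurs only if $\Lambda\subseteq\mu_4$.

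Suppose $\lambda\in\Lambda\setminus\mu_4$. A support not of product type gives a relation $z=x+y+b$ by pinning and summing out determined variables. Weighting $z$ by $\lambda$ gives cross-ratio $\lambda^{\pm2}\neq1$, which is impossible. So supports have product type and all cross-ratios are one. Hence $\mathcal D\subseteq\mathscr P$.

Suppose $\Lambda\subseteq\mu_4$. Summing out dependent variables, consider a nowhere-zero $\varphi\in\mathcal D$. The ratio $r(y)=\varphi(1,y)/\varphi(0,y)$ takes values in some set $\{\pm\lambda\}\subseteq\mu_4$. If it takes the value $\lambda$, summing the first variable with weight $\lambda^{-1}$ leaves support $\{r=\lambda\}$. Both level sets are therefore affine, so $r$ is a constant times a sign character. This holds in each coordinate, and gives $\varphi\in\mathscr A$. ∎

**Proposition 3.3.** *If $\mathcal C$ copies, then $\mathsf{Tract}(\mathcal F^\circ)$ holds. If $\mathcal F^\circ$ is also EO, it satisfies $\mathsf{EOTract}$.*

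*Proof.* Use the basis $(a_0,a_1)$, with Gram matrix $E$. Through $\Pi$, a variable $x$ supplies any number of pairs $a_x^*\otimes a_x$. Attaching $a_x^*$ to an input reads its coordinate $x$.

*A non-monomial edge.* Some row of $E$ has no zero, so some unary $u\in\mathcal C$ has $u\cdot a_0,u\cdot a_1\ne0$. Rescale the basis to make both values one. Closing each $a_x$ by $u$ gives $\mathcal C\subseteq\mathcal D$. The bare edge has coordinates $E^{-1}$, so $E\in\mathcal D$. Lemma 3.2 gives case 5 or 6.

In the remaining cases, rescale so that $E=I$ or $E=X$.

*Divisible occurrences.* If $E=I$, put $d=2$. If $E=X$ and some member is not single-weight, take two closest support strings of different weights. Pin the inputs on which they agree. No other support string survives, since it would form a closer pair with one of them. Self-loops on opposite bits and a rescaling preserving $E$ now give the equality $=_d$ for some $d\ge1$. It absorbs $d$ copies of $a_x$.

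In both situations, a product of members of $\mathcal C$ belongs to $\mathcal D$ whenever each variable occurs a multiple of $d$ times. In particular, $f^d\in\mathcal D$ for $f\in\mathcal C$.

Suppose $\mathcal D\subseteq\mathscr P$. Every $f\in\mathcal C$ then has support of product type. Pin all but two of its free variables, obtaining $m(x,y)$. The function $m(x,y)m(x,0)^{d-1}m(0,y)^{d-1}$ lies in $\mathcal D$ and has the same cross-ratio. That ratio is one, so $\mathcal C\subseteq\mathscr P$.

Suppose $\mathcal D\subseteq\mathscr A$. Let $\mathcal G$ consist of $\mathcal F^\circ$, both pins, and $E$. Identify $k^\times$ with the complex roots of unity of order prime to $p$, and lift the entries of $\mathcal G$. In every instance of the lifted $\#\mathrm{CSP}_d$, the product of the constraints lifts a member of $\mathcal D$, and so is affine. Linear algebra finds its support. Its values at parameter vectors of weight at most two determine its quadratic phase. Hence the lifted problem is polynomial-time computable.

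Since $\mathsf{FP}\ne\#\mathsf P$, one of the exceptions in (I3) holds. Each concerns only supports and multiplicative relations among roots of unity. Projecting away the $p$-parts of these roots transfers it to $k$. A diagonal change by $\alpha$ turns the edge into $\operatorname{diag}(1,\alpha^{-2})$ or a multiple of $X$, which is affine. We obtain case 5, 6, or 7.

*Single weights.* It remains that $E=X$ and every member is single-weight. We are in $K$-coordinates up to scaling and exchanging the basis vectors. For each EO member $g$, every $g^\pi$ lies in $\mathcal D$. This gives the first condition of $\mathsf{EOTract}$.

Suppose the XOR of three support strings of an EO member lies outside its support. If it is balanced, the four strings form a balanced affine set, so some $g^\pi$ has non-affine support. This is impossible. If such XORs occur with both signs of charge, a tensor product produces a balanced one. Thus the second condition holds, and case 1 or 2 follows.

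Finally, if $\mathcal F^\circ$ is EO, the unaries $a_j$ are single-weight by Lemma 2.3. Only the last case can then occur. ∎

## 4. Sets with a unary signature

Assume in this section that $\mathcal C$ has a nonzero unary and does not copy.

**Lemma 4.1.** *Let $t\in\mathcal C$ be an irreducible ternary. Suppose attaching a unary of $\mathcal C$ to its first input gives an invertible binary. After dressing,*
$$t=v\otimes I+w\otimes N,\qquad N\neq 0,\quad N^2=0,\tag{4.1}$$
*where $v,w$ are independent and $v\in\mathcal C$.*

*Proof.* After dressing, the slices span a two-dimensional algebra containing $I$. If it is split, then $t=c_0\otimes e_0+c_1\otimes e_1$. Two copies on a loop give $\sum_j c_j\otimes c_j$. Joining two first inputs through its inverse gives $\Pi$, a contradiction. Otherwise (4.1) holds, and tracing the wire gives $2v$. ∎

We call $v$ the *flag* of the first input. Such a tensor has the form $w_1v_2v_3+v_1w_2v_3+v_1v_2w_3$. A contraction at input $j$ is singular exactly when the attached vector is orthogonal to the flag $v_j$.

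**Lemma 4.2.** *If $\mathcal C$ has only one unary up to scalar, then $\mathcal C\subseteq\langle\mathscr T\rangle$.*

*Proof.* An isotropic unary has charge $\pm1$, and Lemma 2.4(b) would give an independent one. So the unary is $\delta_0$ in an orthonormal basis. Every nonzero member has $f(\mathbf 0)\ne0$, since otherwise pinning around a minimum-weight support string gives $\delta_1$. Normalize $f(\mathbf 0)=1$. Entries of weight one vanish.

Take $f\notin\langle\mathscr T\rangle$ of minimum arity $n$. Suppose $n\ge4$. Every proper $\delta_0$-pinning is a product of pins and weighted equalities, and is determined by its entries of weight two. Thus $f=m+c\delta_{\mathbf 1}$ for one such product $m$ and some $c\ne0$. If $n\ge5$, a self-loop on two inputs not matched in $m$ gives a smaller counterexample of this form. If $n=4$, then $f$ is a two-bundle signature, contrary to Lemma 3.1.

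Hence $n=3$ and
$$f=\delta_{000}+\lambda_1\delta_{011}+\lambda_2\delta_{101}+\lambda_3\delta_{110}+c\delta_{111}.$$
By Lemma 3.1, two of the $\lambda_j$ are nonzero, say $\lambda_2$ and $\lambda_3$. Apply Lemma 4.1 at input 3. Its flag is $\delta_0$, so the slice $x_3=1$ becomes nilpotent after division by $\operatorname{diag}(1,\lambda_3)$. This forces $c=\lambda_1=0$. Dressing with inverses of the pinned binaries makes $\lambda_2=\lambda_3=1$.

Now $f$ is the relation $x_1=x_2+x_3$ over the integers. At each vertex of a directed multigraph, merge the incoming edges by a tree of copies of $f$. Do the same for the outgoing edges, and join the roots. The network counts collections of vertex-disjoint cycles, so it computes $\operatorname{per}(I+A)$ for the adjacency matrix $A$. This contradicts (I1). ∎

Assume next that there are two independent unaries. In their dual basis $(a_0,a_1)$, pinning is a gadget.

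**Lemma 4.3.** *In this basis, $\mathcal C$ has no two-bundle signature. No irreducible member of arity at least three has $x_a+x_b$ constant on its support for two inputs $a,b$.*

*Proof.* Pinning a two-bundle signature supplies $a_0$ and $a_1$. By Lemma 3.1 the Gram matrix is not monomial, so one of these is orthogonal to neither. Attach it to all but two inputs of the first bundle and one input of the second. The resulting ternary has an invertible contraction and two independent singular slices at its first input. This contradicts Lemma 4.1.

For the second claim, let $g_0,g_1$ be the slices at the two allowed values of $(x_a,x_b)$. They are independent. Choose closest strings $y,y'$ at which the vectors $(g_0,g_1)$ are independent. Pinning their common coordinates gives a two-bundle signature. ∎

**Lemma 4.4.** *Every irreducible ternary in $\mathcal C$ has flags. All flags span one isotropic line, which is preserved by every invertible binary.*

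*Proof.* If both pinnings are singular at each of the first two inputs, then $x_1+x_2$ is constant on the support. So Lemma 4.1 applies at some input. It then applies at every input, since two unaries are available.

Suppose two flags $v,v'$, possibly equal, have $v\cdot v'\ne0$. Write their tensors as in (4.1). Attaching $v'$ to the first tensor gives an invertible $I+sN$. Dressing with its inverse makes $w\cdot v'=0$. Likewise arrange $w'\cdot v=0$. After scaling, $(v,w)$ and $(v',w')$ are dual bases.

Let $W_r$ be the exactly-one signature of arity $r$ in the basis $(v,w)$. Chain $r$ copies of (4.1) along their wires. Close the ends by unaries $y,y'$ with $y^{\mathsf T}Ny'\ne0$. This gives $\alpha v^{\otimes r}+W_r$, with $\alpha$ independent of $r$.

For $r=2$, the inverse is $\left(\begin{smallmatrix}0&1\\1&-\alpha\end{smallmatrix}\right)$ in the dual basis. Attaching $v$ gives $w'$, and by symmetry $w\in\mathcal C$. Attaching $w$ gives $v'-\alpha w'$. Attaching this unary to $\alpha v^{\otimes(r+1)}+W_{r+1}$ gives $W_r$.

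So exactly-one signatures in both bases have gadgets of linear size. They count perfect matchings in bipartite multigraphs, contrary to (I1). Hence all flags are isotropic and mutually orthogonal. Dressing a ternary carries flags to flags, which proves the last claim. ∎

**Proposition 4.5.** *Either $\mathcal C\subseteq\langle\mathscr T\rangle$, or $\mathcal C$ satisfies case 4.*

*Proof.* By Lemma 4.2, assume there are two unaries. For an irreducible $f$ of arity $n\ge4$, let $f_0,f_1$ be its slices at input 1. They are nonzero and have no common irreducible factor. By Lemma 4.3, each other input $j$ has a value whose pinning leaves both slices nonzero. Denote this pinning by a superscript $j$.

*No irreducible ternary.* Take $f\notin\langle\mathscr T\rangle$ of minimum arity. Since $f^j\in\langle\mathscr T\rangle$, its two slices differ in at most one unary factor. Choosing $j$ outside an irreducible binary factor of $f_0$ or $f_1$ would make that factor common to both. So $f_0,f_1$ are products of unaries, differing at every input. Then $f_0^j,f_1^j$ differ at two or more inputs, a contradiction.

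*An irreducible ternary.* Include the common flag among the two unaries, indexed so that it is proportional to $a_0$. Then $\mathscr M$ in this basis is one of the two classes in case 4. By Lemma 4.4, every irreducible member of arity at most three lies in $\mathscr M$.

Take an irreducible $f\notin\mathscr M$ of minimum arity. An irreducible member of $\mathscr M$ of arity at least two is nonzero at every weight-one string. Pinning one input to 0 leaves an irreducible signature other than $\delta_0$. Pinning it to 1 leaves a power of $\delta_0$. Consequently, every irreducible factor of $f_1^j$ other than $\delta_0$ is a factor of $f_0^j$.

Suppose $f_1$ has an irreducible factor $h\ne\delta_0$ on a set $A$. If $j\notin A\cup\{1\}$, then $h$ divides $f_0^j$ but not $f_0$. So $f_0$ has an irreducible factor on exactly $A\cup\{j\}$. There is therefore at most one such $j$.

If there is one, the factor of $f_1$ at $j$ must be $\delta_0$, by the same argument. Thus
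$$f=h\otimes z\otimes\delta_0+c\,\delta_{\mathbf 0}\otimes\delta_0\otimes\delta_1$$
on $(A,1,j)$, with $c\,z(1)\ne0$. Pinning all but one input of $A$ to 0 gives an irreducible ternary with a support string of weight two. This is impossible.

If there is none, $f_1$ is irreducible. Pinning any $j$ to 0 must make input 1 a unary factor. Hence $f_0=\lambda f_1+c\delta_{\mathbf 1}$, with $c\neq0$. Pinning $j$ to 1 now gives a two-bundle signature, which is also impossible.

So $f_1$ is a power of $\delta_0$. This holds for every choice of input 1, and gives $f\in\mathscr M$. ∎

## 5. Quaternary signatures without unaries

For Sections 5–7, assume that $\mathcal C$ has no nonzero unary. In particular, it does not copy, and every nonzero binary is invertible.

Fix a finite field over which $\mathcal F^\circ$ is defined. If the binaries of $\mathcal C$ contain a projective Klein four-group, choose the field to define one. From now on, $\mathcal C$ denotes only the members proportional to signatures over this field. It remains closed under gadgets and factors. Lemma 2.4 still applies: if $\mathcal F^\circ$ is EO, a charged member would yield a unary by Lemmas 2.3 and 2.4(b).

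The nonzero binaries form a finite group $G\le\mathrm{PGL}_2(k)$, closed under transposition. Its involutions are its traceless elements.

**Lemma 5.1.** *All nonzero members have even arity, and $G$ has one of three forms.*

- **(G1)** *$G$ is irreducible, and so spans all $2\times2$ matrices.*
- **(G2)** *$G\ne1$ is diagonal in an orthonormal basis. All supports have even weight in that basis.*
- **(G3)** *All binaries are EO, so $G$ is diagonal in $K$-coordinates. Quaternary supports have even weight in those coordinates.*

*Proof.* By Lemma 2.4(a), a member of minimum odd arity is supported on the two constant strings in $K$-coordinates. Factors or Lemma 3.1 then give a unary.

If $G$ preserves a nonisotropic line, it also preserves the orthogonal complement. If it preserves an isotropic line, one of the charges $\pm2$ is absent from binaries. Lemma 2.4(b) then excludes both charges from $\mathcal C$, giving (G3).

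In (G2), every string of length at least three has two equal bits. Contractions with $G$ separate the slices $00$ and $11$. So an odd-weight support string would descend to a binary. ∎

In the last two forms, $G=\{\operatorname{diag}(1,t):t\in\mu_\nu\}$ as a group of operators, where $\nu=|G|$.

**Proposition 5.2.** *Every quaternary in $\mathcal C$ is a product of two binaries.*

We exclude ranks two, three, and four for the $2+2$ flattenings of a quaternary that is not a product. The trivial group is treated last.

### 5.1 Nontrivial groups

**Lemma 5.3.** *If $G\ne1$, no flattening has rank two.*

*Proof.* Let $q$ be a nondegenerate tensor in $W\otimes W'$, where $W,W'$ are two-dimensional spaces of one-wire operators.

Suppose first that both spaces contain $I$. Each is then a commutative algebra, either split or spanned by $I$ and a nilpotent $N$. Suppose also that each carries a nondegenerate form $\operatorname{tr}(hxy)$ with $h\in G$. In the split case we take $h=I$.

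Putting the $W'$-wires of two copies on a loop through $h$ gives a nondegenerate $r\in W\otimes W$. Let $\beta$ be the form on $W$. Chains of copies of $r$ give $(r\beta)^jr$, and hence $\beta^{-1}$. If $W$ is split, this is a copying signature. Otherwise it is proportional to $I\otimes N+N\otimes I+cN\otimes N$, whose square $2N\otimes N$ has unary factors. Both outcomes are impossible.

In (G1), closing one wire with members of $G$ spans the space on the other wire. So both spaces contain $I$ after dressing. Any $h$ with $\operatorname{tr}(hN)\ne0$ gives the required form.

In (G2) and (G3), $q$ is the sum of a part with both wires diagonal and a part with both wires antidiagonal. If one part vanishes, Lemma 3.1 applies. Otherwise dressing gives $q=I\otimes I+A\otimes A'$, with $A,A'$ antidiagonal. If both are invertible, the preceding argument applies.

So let $A'$ be nilpotent, and put $Y=A\otimes A'$. Conjugation by $G$ scales $Y$, and $Y^2=0$. Thus $\mathcal C$ contains $I\otimes I+sY$ for every $s$ in the field $\mathbb F_p(\mu_\nu)$.

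Joining the two wires in series, in one of the two orientations, gives binaries $B+sE$ with $B$ diagonal and $E$ diagonal of rank one. The only exception is (G3) with $A\propto A'$, when $Y$ is a point mass of charge $\pm4$. In that case, multiply by a quaternary with the opposite charge, given by Lemma 2.4(b), and trace one wire. This again gives such a family.

If the entry unaffected by $E$ is zero, some binary in the family has rank one. Otherwise normalize that entry to one. The other entry is an affine function of $s$ with values in $\mu_\nu\subseteq\mathbb F_p(\mu_\nu)$. It vanishes for some $s$, a contradiction. ∎

We next regard two-wire operators as maps on $2\times2$ matrices. Consider
$$C\longmapsto C-c\operatorname{tr}(N'C)N,\qquad \operatorname{tr}(N'N)=1.\tag{5.1}$$
Closing one wire or the other through a matrix $g$ gives
$$\Psi(g)=\operatorname{tr}(g)I-cNgN',\qquad \Psi'(g)=\operatorname{tr}(g)I-cN'gN.$$
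Both maps are flattenings of the same signature.

**Lemma 5.4.** *If $G\ne1$, no flattening has rank three.*

*Proof.* By Lemma 5.3, the idempotent power $E$ of such a flattening has rank three. It has the form (5.1) with $c=1$.

Suppose $G$ has an involution $z$. Then $N'zN=-\Psi'(z)$ is zero or belongs to $G$. Choose $h\in G$ with $\operatorname{tr}(N'zNh)=0$. Let $\gamma$ be the inverse of $C\mapsto zCh$. The space $\gamma(\operatorname{im}E)$ contains $\ker E$, so $E\gamma E$ has rank two, a contradiction.

Otherwise $G$ is cyclic of odd order $\nu\ge3$, by (I4). The matrices $N,N'$ are both diagonal or both antidiagonal. Write $NN'=\operatorname{diag}(m,1-m)$. Up to exchanging columns, $\Psi$ acts on diagonal matrices by
$$\begin{pmatrix}1-m&1\\1&m\end{pmatrix}.$$
If this matrix is singular, its image gives $m\in\mu_\nu$, while $m^3=-1$. This is impossible. So it is a non-monomial Möbius map $(az+b)/(cz+d)$ permuting $\mu_\nu$. Hence
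$$(az+b)^\nu-(cz+d)^\nu=\lambda(z^\nu-1).$$
Write $\nu-1=p^ru$ with $p\nmid u$. Here $u\ge2$, since $\nu$ is odd. For $j=p^r$ and $j=p^r+1$, we have $0<j<\nu$ and $p\nmid\binom\nu j$. Thus $a^jb^{\nu-j}=c^jd^{\nu-j}$ for two consecutive $j$. This makes the map singular or monomial, a contradiction. ∎

For $g\in G$, put $s_g=(g\otimes g^{-1})\,\mathrm{SWAP}$. It is a reflection: it has eigenvalues $1,1,1,-1$.

**Lemma 5.5.** *If $G\neq1$, conjugation by an invertible two-wire operator $T\in\mathcal C$ permutes the reflections $s_g$.*

*Proof.* The operator $R=Ts_gT^{-1}$ has the form (5.1) with $c=2$. Put $J=I-2N'N$, which is traceless. The polarized Cayley–Hamilton identity reads
$$JC+CJ=\operatorname{tr}(C)J+\operatorname{tr}(JC)I.$$
Using it, we obtain
$$\Psi'\Psi(C)=\operatorname{tr}(JC)I+\operatorname{tr}(C)J+(I-J)C(I-J)=C+JCJ.$$
This gadget has a flattening of rank two unless $J=0$. So $N'=N^{-1}/2$, and $R(C)=-N\operatorname{adj}(N^{-1}C)$. The adjugate of $C$ is $\varepsilon C^{\mathsf T}\varepsilon^{-1}$, so $R=(a\otimes b)\,\mathrm{SWAP}$. Its factors belong to $G$. Since $R^2=1$ and $\operatorname{tr}R=2$, it is some $s_h$. ∎

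*Proof of Proposition 5.2 for $G\ne1$.* Let $q$ not be a product. All its flattenings are invertible. Let $\Gamma\le G^4$ be the group of dressings preserving $q$ up to scalar.

By Lemma 5.5, each double transposition of inputs, suitably dressed, preserves $q$. Applying that lemma to $s_gs_I$ shows that $\Gamma$ has an element with entries $g,g^{-1}$ on any two prescribed inputs.

*Step 1: no nonidentity element of $\Gamma$ has a trivial entry.* Invertibility excludes two trivial entries. For $(1,a,b,c)\in\Gamma$, the operator $b\otimes c$ is similar to a multiple of $I\otimes a^{-1}$, so it satisfies a quadratic equation. Expanding $(b\otimes c)^2$ by Cayley–Hamilton gives $\operatorname{tr}b=\operatorname{tr}c=0$. By symmetry, $a,b,c$ are all involutions.

Distinct commuting involutions of $\mathrm{PGL}_2$ have anticommuting representatives. Two distinct nonidentity elements with the same trivial entry would therefore anticommute on three inputs. They could not have the common eigenvector $q$. So if one such element exists, there is a unique $x_j$ trivial at input $j$, for each $j$.

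The commutator of $x_j$ and $x_l$ has two trivial entries, so it is trivial. Their representatives anticommute on an even number of inputs. They cannot agree on both remaining inputs, so they differ on both. Hence the entries at each input $j$ form a Klein four-group $\mathcal K_j$, and $x_1,x_2,x_3$ generate a group of order eight. This group embeds in $\mathcal K_1\times\mathcal K_2$.

Choose $d\in\mathcal K_4$ different from 1 and from the entry of $x_3$. Applying $d$ at input 4 has the same effect on $q$ as a unique operator $Y\in\mathcal C$ on inputs 1 and 2. The operator $Y$ commutes up to sign with the embedded group of order eight. It therefore lies in the span of two elements of $\mathcal K_1\otimes\mathcal K_2$. By Lemma 5.3, $Y=a\otimes b$. Then $(a^{-1},b^{-1},1,d)\in\Gamma$ contradicts the uniqueness of $x_3$.

*Step 2: the possible groups.* By Step 1, one entry determines an element of $\Gamma$. Comparing $(g,g^{-1},*,*)$, $(g,*,g^{-1},*)$, and $(*,g^{-1},g,*)$ gives $g^2=1$. Likewise $(g,g,g,g)\in\Gamma$. This holds for every quaternary that is not a product.

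Suppose transposition moves some $h\in G$. Regard $q$ as an operator $T$, and put $T'=T(g\otimes I)T^{-1}$ with $g\ne1$. Then $T'$ commutes with $h\otimes h$ up to sign. If $T'$ were not a product, it would also intertwine $h\otimes h$ with $h^{\mathsf T}\otimes h^{\mathsf T}$, which is impossible. Being a traceless product with scalar square, $T'$ has the form $a\otimes b$. This contradicts Step 1.

So every element of $G$ is symmetric or skew. Either $\varepsilon\in G$, or $G=\{I,Z\}$ in an orthonormal basis.

*Step 3: determinants.* In the first case use $K$-coordinates, and in the second use the orthonormal basis. The support of $q$ has constant parity. We may take it even, by Lemma 5.1 or by dressing with a second involution. Each flattening is then $q_e\oplus q_o$, according to the parity of a pair.

Join two copies along a pair, using one plain edge and one edge through $\varepsilon$ or $Z$, respectively. With $\varepsilon$, the joining form is skew on each block. With $Z$, its isotropic lines are $I,Z$ on the even block and $X,\varepsilon$ on the odd block. The flattening permutes the first two lines because they are the binaries. It permutes the last two by Lemma 5.5, because they are the $(-1)$-eigenlines of $s_Z,s_I$.

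In both cases the output is the joining form, multiplied on the two blocks by $\pm\det q_e$ and $\pm\det q_o$. Another flattening of this output has rank two unless $\det q_e=\pm\det q_o$.

Let $\alpha,\beta,\gamma,\delta$ be the products of the entries of $q$ on its four complementary pairs of even strings. The three flattenings give
$$(\alpha-\beta)^2=(\gamma-\delta)^2,\quad(\alpha-\gamma)^2=(\beta-\delta)^2,\quad(\alpha-\delta)^2=(\beta-\gamma)^2.$$
So at least two of $\alpha+\beta-\gamma-\delta$, $\alpha-\beta+\gamma-\delta$, and $\alpha-\beta-\gamma+\delta$ vanish. Then two of the four products are equal, and a flattening is singular. ∎

### 5.2 The trivial group

*Proof of Proposition 5.2 for $G=1$.* In $K$-coordinates, every self-loop of a quaternary $q$ is proportional to $X$. Comparing loops on complementary pairs gives $q(x)=q(\bar x)$ on balanced strings. Applying this to two quaternaries joined along a pair gives
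$$q(0000)\,q'(1111)=q(1111)\,q'(0000).$$
By Lemma 2.4(b), one rescaling preserving the edge makes all quaternaries invariant under complementation.

Returning to orthonormal coordinates, every quaternary is invariant under $X^{\otimes4}$ and $Z^{\otimes4}$. As an operator it is diagonal in the basis $I,Z,X,\varepsilon$. Let $\mathcal S$ be the finite projective set of its nonzero eigenvalue vectors $w=(w_I,w_Z,w_X,w_\varepsilon)$.

Composition multiplies these vectors coordinatewise. Transpositions of the first three inputs act by conjugate reflections, two of which are
$$\tau=\operatorname{diag}(1,1,1,-1),\qquad \sigma(w)=w-\tfrac12(r\cdot w)r,\quad r=(1,-1,-1,1).$$
Let $e_P$ be the coordinate vectors. The only products in $\mathcal S$ are the three pairings of bare edges: $e_I$, $\mathbf 1$, and $\tau\mathbf 1$.

No vector has support two, since its idempotent power $(1\pm P\otimes P)/2$ would give copying as in Lemma 3.1.

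To exclude support three, let $\ell_P$ be the line through $\mathbf 1$ and $e_P$. The reflection $\sigma$ exchanges $\ell_Z$ with $\ell_X$, and $\ell_I$ with $\ell_\varepsilon$. The full-support points of $\mathcal S\cap\ell_P$ form a cyclic group. Its order is even exactly when $\mathbf 1-2e_P\in\mathcal S$. This vector is a product signature, so it is present only for $P=\varepsilon$. The other possible points of $\ell_P$ are $\mathbf 1-e_P$ and, for $P=I$, the point $e_I$.

Comparing parities on exchanged lines, $\mathbf 1-e_Z\in\mathcal S$ if and only if $\mathbf 1-e_X\in\mathcal S$. The same holds for $I$ and $\varepsilon$. Two such vectors have a product of support two. So none is present, and
$$\mathcal S=A\cup\{e_I\},$$
where $A$ is a group of full-support vectors. In particular, $w_I\ne0$ on $\mathcal S$. Permuting inputs, also $w\cdot\mathbf 1\ne0$.

The finite projective group $R=\langle A,\sigma\rangle$ is doubly transitive on $\mathcal S$. Its involution $\tau\in A$ fixes only $e_I$.

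Each $M\in R$ is realized by a three-wire operator acting on the first three inputs. On $V^{\otimes3}=\bigoplus_P P\otimes V\cong k^4\otimes V$, this operator is $M\otimes I$. Tracing its third wire gives the diagonal of $M$, which is therefore zero or in $\mathcal S$. If a different conjugate $\tau'$ commuted with $\tau$, then $\tau\tau'$ would have trace zero and last diagonal entry $-1$. This contradicts $w\cdot\mathbf 1\neq0$.

By (I4), $\tau$ is central modulo a solvable normal subgroup of odd order. That subgroup acts nontrivially on $\mathcal S$, since $\sigma$ and $\tau$ do not commute there. The doubly transitive action thus has a regular elementary abelian normal subgroup.

Having only one fixed point, $\tau$ inverts this subgroup. So a conjugate of $\tau$ fixing $x$ acts as $y\mapsto2x-y$. The translation $\sigma\tau$ has order three, so the exponent is three. Since $\sigma$ fixes $\mathbf 1$, we obtain $\sigma(w)=(w\sigma w^{-1})(\mathbf 1)$ projectively for every $w\in A$. In coordinates,
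$$w_P-sr_P=\lambda(1-s'r_Pw_P),\qquad s=\tfrac12r\cdot w,\quad s'=\tfrac12r\cdot w^{-1}.$$
If $w_I\ne w_\varepsilon$, these two coordinates give $\lambda=-s$ and $\lambda s'=-1$. The other two give $w_Z=w_X=-s$. The definition of $s$ then gives $w_I=-w_\varepsilon$. Thus $w_I=\pm w_\varepsilon$ throughout $A$.

Suppose $w$ is not a product. Its three closures by bare edges have the nonzero values $2w_I$, $w\cdot\mathbf 1$, and $w\cdot\tau\mathbf 1$. The last two differ by $2w_\varepsilon$. Permuting inputs, each of the three values is, up to sign, the difference of the other two. In odd characteristic this forces one of them to vanish, a contradiction. ∎

## 6. Reconstruction from cards

A *matching product* is a tensor product of members of $G$ on a perfect matching. The *card* $\partial_q^hf$ joins the pair of inputs $q$ through the *label* $h\in G$. Put $\langle h,B\rangle=\operatorname{tr}(h^{\mathsf T}B)$.

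Contracting a matching product gives zero exactly when $q$ is one of its edges and the factor $B$ there satisfies $\langle h,B\rangle=0$. That edge can always be closed to a nonzero value, using $h=B^{-\mathsf T}$.

Suppose $\mathcal C\not\subseteq\langle\mathscr T\rangle$. Let $f$ be a nonzero member of minimum arity $n$ that is not a matching product. Then $f$ is irreducible, $n\ge6$, and every nonzero card is a matching product. Some card is nonzero by Lemmas 2.4(a) and 3.1. Passing along disjoint pairs, every pair has a nonzero card.

We show that $f$ has one of two forms.

- **(A)** $G$ has a normal Klein four-subgroup $\mathcal K$, closed under transposition. After dressing,
$$f=\sum_{g\in\mathcal K}\lambda_g\,g\otimes\pi_2(g)\otimes\cdots\otimes\pi_{n/2}(g),$$
where every $\lambda_g\ne0$ and every $\pi_j$ permutes $\mathcal K$. Moreover $\mathcal K=\{I,X,Z,\varepsilon\}$ in an orthonormal basis.
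- **(B)** $G$ has form (G3), and $f=m+a\delta_{\mathbf 0}+b\delta_{\mathbf 1}$ in $K$-coordinates, where $m$ is a matching product.

### 6.1 Six inputs

Split the inputs into a left and a right triple, and regard $f$ as a map $U$ from left to right. A *row* is a left pair with a label. A *column* is a right pair with a label. A row or column is *zero* if its card vanishes.

The card of a nonzero row $g$ has one edge $q$ in the right triple, with some factor $B$. Thus $U$ maps $g\otimes V$ onto $B\otimes V$. The *zeros* of a row are the columns whose further contraction vanishes. For a nonzero row, they are the labels $h$ at $q$ with $\langle h,B\rangle=0$. They form a translate of the set $\mathcal I$ of involutions. The same holds with the sides exchanged.

We also use the following fact.

> $(*)$ If three distinct collinear labels at one pair have nonzero cards on the same matching, these cards share a binary factor.

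Indeed, a sum of two simple tensors is simple only if they share a factor. Note that $I,g,g^2$ are distinct and collinear when $g$ has order at least three.

**Groups containing a Klein four-group.** Here each translate of $\mathcal I$ spans a hyperplane, and consists of all labels in that hyperplane.

Suppose a row at a left pair is zero. Take a nonzero row at another left pair. Each of its zeros is a column with zeros at two different pairs, so it is a zero column. These columns span a hyperplane of labels, and $f$ has a binary factor. Hence no card vanishes.

Fix a left pair $q$ and group its labels by the matchings of their cards. Each group is a union of column zero sets. Some group spans all matrices. Otherwise $G$ would be a disjoint union of at most three translates of $\mathcal I$, whereas $|\mathcal I|$ is odd and $4$ divides $|G|$.

Take a spanning group and an edge $e$ of its matching. Choose the split with $q$ on the left and $e$ on the right. If the factors on $e$ spanned a proper subspace, every row would have right edge $e$. Columns at other pairs would then have no zeros, which is impossible. So $U$ is invertible, and distinct labels have distinct factors on $e$. This applies to both edges. By $(*)$, the spanning group has no three collinear labels.

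Invertibility also makes every translate of $\mathcal I$ at $q$ the zero set of a column. The matching is therefore constant on the cosets of the normal subgroup $\mathcal K$ generated by products of two involutions. This subgroup has no element of order greater than two. It is thus a Klein four-group, and $\mathcal I=\mathcal K\setminus\{1\}$.

Any two labels in a coset of $\mathcal K$ have a common zero, so their factors on each edge lie in one coset. Expanding $f$ in the basis dual to a coset and dressing gives the sum in (A).

Identify $\mathcal K$ with $\mathbb F_2^2$. The permutations $\pi_j$ are affine, with linear parts $A_j$. Let $\theta$ be transposition. Joining the last two edges in series, in either orientation, gives a quaternary whose rank is the image size of $A_2+A_3$ or of $\theta A_2+A_3$. By Proposition 5.2, each of these maps is zero or invertible. So both $A_3A_2^{-1}$ and $\theta A_3A_2^{-1}$ have order dividing three, and $\theta=1$. One involution is therefore $\varepsilon$ and the other two are symmetric. This proves (A).

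**Odd dihedral groups.** The eigenbasis of the rotations has monomial Gram matrix. In it, the two cosets of the rotation subgroup read the two parities of a pair. They are the translates of $\mathcal I$. The zeros of a row depend only on its pair and coset. So the cards of one coset all vanish, or have the same right edge with the same parity.

Group the strings on each triple into four complementary classes. Each parity condition on a pair is the union of two classes, and every such union occurs. Let $N(c)$ be the set of right classes connected by $U$ to the left class $c$. For $c\ne c'$, the union $N(c)\cup N(c')$ has size zero or two.

If some $N(c)$ has size two, it contains all the others. Then a right pair has constant parity on the support of $f$. The cards of one coset at that pair determine $f$, and $(*)$ gives a binary factor.

Otherwise the four sets are distinct singletons. The corresponding blocks of $U$ are invertible, because $g\otimes V$ and its image project isomorphically onto each of their two classes. So $U$ is invertible for every split. Cards of one coset then have distinct factors on both edges, contrary to $(*)$. These groups cannot occur.

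**Form (G2).** A matching product is now nonzero at $\mathbf 0$, and its supported weight-two strings are its edges. Let $W$ be the graph of supported weight-two strings of $f$.

Two distinct labels at a pair $ab$ give cards $f_{00}+tf_{11}$ and $f_{00}+t'f_{11}$. Let $P,Q$ be their matchings, taken empty for a zero card. On the other four inputs,
$$W\subseteq P\cup Q,\qquad P\mathbin\triangle Q\subseteq W.\tag{6.1}$$
If $f(\mathbf 0)=0$, the nonzero card at each pair makes $W$ complete, contrary to (6.1). So $f(\mathbf 0)\ne0$.

Suppose $xy,yz\in W$. For each other input $w$, (6.1) puts the cycle $xyzw$ in $W$. Then $x$ has three neighbours among four inputs, again contrary to (6.1). So $W$ is a matching, and the nonzero cards at each pair have the same matching.

If $W$ is empty, every triple lies in exactly one supported string of weight four. Each input would lie in $10/3$ such strings. So take $cd\in W$. Every string has two equal bits outside $cd$, and all nonzero cards at that pair have the edge $cd$. Hence $x_c=x_d$ on the support, and the cards at $cd$ determine $f$.

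If one of these cards vanishes, $f$ factors. If $\nu\ge3$, it factors by $(*)$. If $\nu=2$, dressing gives
$$f=I\otimes I\otimes I+\lambda Z\otimes B\otimes B',\qquad B,B'\in\{I,Z\},\quad\lambda\ne0.$$
Joining the three edges in series gives $I+\lambda ZBB'$, which must be diagonal with ratio $\pm1$ or zero. Thus one of $B,B'$ is $I$, and $f$ factors. This form cannot occur.

**Form (G3).** Use $K$-coordinates. By minimality and Lemma 2.4(b), the only unbalanced support strings of $f$ are constant.

Let $M_{ad}$ be the entry of $f$ whose left triple has its only one at $a$, and whose right triple has its only zero at $d$. The cards show that the $3\times3$ matrix $M$ and its transpose map each point of
$$\mathcal P=\{[e_a+te_b]:a\ne b,\ t\in\mu_\nu\}$$
to zero or to $\mathcal P$. Each pair has a nonzero card, so $M\ne0$. We claim that $M$ is monomial or has rank one.

Let $\nu\ge2$. A coordinate line contains $\nu$ points of $\mathcal P$. Any other secant contains three if $\nu$ is even, and two if $\nu$ is odd. An invertible $M$ therefore permutes the coordinate lines and is monomial.

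Suppose $M$ has rank two and $\nu\ge3$. Some coordinate line maps injectively, so the image is a coordinate line. The same holds for the transpose. Thus $M$ is an invertible $2\times2$ block, say on $a,b$. The $\nu$ points of that line and $e_a+e_c$ have $\nu+1$ distinct images on a coordinate line, a contradiction.

For $\nu=2$, each nonzero row or column has exactly one zero. A zero row or column forces rank one. Otherwise $M$ permutes $\mathcal P$ and is invertible.

Let $\nu=1$, and put $v_a=\mathbf 1-e_a$. These vectors form a basis, and $v_a^{\mathsf T}M=\lambda_av_{\pi(a)}^{\mathsf T}$ with $\lambda_a\ne0$. All cards are invariant under complementation, so the balanced part of $f$ is too, by Lemma 2.4(a). Put $u=f(000,111)$. Up to a common factor two, the complete closures of $f$ have the following values:

- $\lambda_a(1+[d=\pi(a)])$, if $ad$ is the only edge between the triples;
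- $u+\sum_{a:\rho(a)=\pi(a)}\lambda_a$, if the triples are joined by a bijection $\rho$.

The three closures containing a given edge close one nonzero card. So they have values $2c,c,c$ in some order, with $c\ne0$. If both $(\lambda,u+\lambda',u)$ and $(\lambda',u+\lambda,u)$ have this pattern, then $\lambda=\lambda'=u$. Indeed, the only alternative is $u=2\lambda=-2\lambda'$ together with $u=2\lambda'$.

If $\pi$ is bijective, relabel it as the identity. The edges $ad$ with $a\neq d$ give these two patterns for any two of the $\lambda_a$. So $M$ is scalar.

Suppose $\pi$ takes two values, say $\pi(1)=\pi(2)=1$ and $\pi(3)=2$. The edges $(1,2)$ and $(2,2)$ give $\lambda_1=\lambda_2=u$. The edge $(3,1)$ gives $\lambda_3=2u$, while $(3,3)$ gives $\lambda_3=4u$. This is impossible. A constant $\pi$ gives rank one, and the claim follows.

The entries of $M$ are the values at the nine balanced neighbours of $(000,111)$. If every split gave a monomial matrix, each of the twenty balanced strings would have three supported neighbours. This is impossible, since $9\nmid60$.

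So some $M$ has rank one. All nonzero rows then have the same right edge and factor, and similarly for columns. Let $m$ be the product of these two factors and a binary on the remaining two inputs, obtained by closing both and normalizing. The signatures $f$ and $m$ have the same row and column cards. By Lemma 2.4(a), $f-m$ is supported on strings constant on each triple.

Close the third edge of $m$ to a nonzero value. The resulting card of $f$ has the four support strings of a matching product, and one more for each balanced support string of $f-m$. There can be none of the latter. This gives (B).

### 6.2 At least eight inputs

For a matching $\mathsf M$ and a pair $q$, define $\mathsf M/q$ by deleting $q$ if it is an edge, and otherwise joining its two partners.

**A common matching.** All nonzero cards at a pair $q$ have the same matching $\mathsf M_q$. Otherwise, choose an input with different partners in two cards. While at least six inputs remain, some pair avoids this input and both partners, and is an edge of neither matching. Contract it. Eventually we obtain a six-input gadget with two nonzero cards at $q$ on different matchings. But that gadget is a matching product, a contradiction.

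Contractions commute, so $\mathsf M_q/r=\mathsf M_r/q$ for disjoint pairs. We find a perfect matching $\mathsf M$ with $\mathsf M_e=\mathsf M/e$ for all $e\in\mathsf M$.

Fix a pair $r_0$. If $r_0\in\mathsf M_e$ for every $e\in\mathsf M_{r_0}$, take $\mathsf M=\mathsf M_{r_0}\cup\{r_0\}$. Otherwise choose $e_2\in\mathsf M_{r_0}$ violating this, and put $\mathsf M=\mathsf M_{e_2}\cup\{e_2\}$. Write $r_0=uv$ and $\mathsf M=\{au,a'v,e_2,e_3,\ldots\}$. Call $q$ *good* if $\mathsf M_q=\mathsf M/q$. The pairs $r_0$ and $e_2$ are good.

Suppose $q,r,e$ are disjoint, $r$ and $e\in\mathsf M$ are good, and $r$ joins two different edges of $\mathsf M/q$. Then $q$ is good. Indeed, $\mathsf M_q$ and $\mathsf M/q$ have the same contractions at $r$ and at $e$. The edge created at $r$ is absent after contracting $e$, so it is not an edge of $\mathsf M_q$. Its ends are therefore matched to $r$, in the way determined by the contraction at $e$.

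With $r=r_0$, this rule makes every $e_j$ good. It then makes $ac$ and $a'c$ good for $c\in e_2$. With $r=ac$ or $a'c$, it makes $a'v$ and $au$ good.

**Recovering the factors.** Choose labels $g_e$ on the edges of $\mathsf M$ giving a nonzero complete closure. Leaving one edge open determines a binary on it. After normalization, their product $m$ satisfies $\partial_e^{g_e}f=\partial_e^{g_e}m$ for every edge $e$. Dress so that all factors of $m$ are $I$.

Let $q$ join two edges of $\mathsf M$. The cards $\partial_q^hf$ and $\partial_q^hm$ have the same nonzero contraction at each untouched edge. An edge of $\mathsf M/q$ missing from $\mathsf M_q$ must have both ends matched into every other untouched edge. This cannot hold for two such edges.

Consequently, $\partial_q^hf$ always has the merged edge of $\mathsf M/q$, with the same factor as $\partial_q^hm$. The two cards are equal unless $n=8$ and $\mathsf M_q$ joins the two untouched edges to each other.

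If this exception never occurs, Lemma 2.4(a) shows that $f-m$ is supported on constant strings in $K$-coordinates. Outside (G3), binaries of both charges $\pm2$ occur as labels, which forces $f=m$. So (B) holds.

**The exception at eight inputs.** Let $T$ be any slice of $f$ on two edges of $\mathsf M$, meaning any linear contraction of the other four inputs. Each contraction of $T$ between its two wires is proportional to the corresponding contraction of $I\otimes I$.

One such slice is a product on a different matching. Closing one of its edges by $h$ gives $\langle h,B\rangle B'$, which must be proportional to $h$ or $h^{\mathsf T}$. So only one $h\in G$ has $\langle h,B\rangle\ne0$. Every nonidentity element of $G$ is therefore traceless, and all $g_e=I$.

Expand an arbitrary slice as $T=\sum t_{PQ}P\otimes Q$, with $P,Q\in\{I,X,Z,\varepsilon\}$. Both partial traces are scalar, and so are $\sum t_{PQ}PQ$ and $\sum t_{PQ}PQ^{\mathsf T}$. The trace conditions remove the mixed terms containing $I$. The other two make $t$ symmetric and remove the mixed terms containing $\varepsilon$. Applying this to every two edges gives
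$$f=I^{\otimes4}+\lambda\varepsilon^{\otimes4}+s,\tag{6.2}$$
where $s$ is a symmetric tensor in $\operatorname{span}(X,Z)^{\otimes4}$.

Write $\partial s$ for the contraction of two positions of $s$. The exceptional card has the factor $I\otimes I\pm\lambda\varepsilon\otimes\varepsilon+\partial s$, which must have rank four. So $\lambda\ne0$ and $\partial s$ is nondegenerate. Attaching $\varepsilon$ to one edge of (6.2) gives $\varepsilon^{\otimes3}$. By replication, $\varepsilon\in G$.

If $|G|=4$, choose an orthonormal basis with $G=\{I,X,Z,\varepsilon\}$. The cards at one edge with labels $X,Z$ are symmetric products of members of $G$ on the other edges. Hence $s=\alpha X^{\otimes4}+\beta Z^{\otimes4}$, with $\alpha\beta\ne0$. This is (A).

Suppose $G=\{I,\varepsilon\}$. In $K$-coordinates, $\operatorname{span}(X,Z)$ has the basis $\delta_{00},\delta_{11}$. Charges $\pm4$ are absent, so the entries of $s$ by weight are $a,0,c,0,b$. Nondegeneracy gives $c\ne0$.

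Join two copies of $f$ along two edges. The result has the same cards with label $I$ on its four edges, up to scalar. The slice argument applies to it as well, so it has the form (6.2). Comparing the entries of its last term at $0011$ and $0101$ gives $ab+c^2=2c^2$.

Thus $s$ is proportional to $y_+^{\otimes4}+y_-^{\otimes4}$, where $y_\pm=\eta\delta_{00}\pm\eta^{-1}\delta_{11}$ and $\eta^4=a/c$. These two binaries are orthogonal and nonisotropic, so replication supplies $y_+$. Together with $\varepsilon$ it generates a Klein four-group. This contradicts the choice of field in Section 5.

### 6.3 Excluding the constant strings

**Proposition 6.1.** *If $\mathcal C\not\subseteq\langle\mathscr T\rangle$, then (A) holds.*

*Proof.* Otherwise every minimum-arity $f$ has form (B). Say $a\ne0$. Lemma 2.4(b) gives another such signature $f'=m'+a'\delta_{\mathbf 0}+b'\delta_{\mathbf 1}$ with $b'\ne0$.

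Join $f$ and $f'$ along all but one edge of their matchings, with labels making every loop nonzero. By charge, the matching parts do not interact with the constant strings. The output has the four support strings of a product of two EO binaries, and also $0011$. This contradicts Proposition 5.2. ∎

## 7. The Pauli case

**Proposition 7.1.** *If (A) holds, then $\mathcal C\subseteq\mathscr A$ in the orthonormal basis given there.*

*Proof.* Identify $\mathcal K$ with $\mathbb F_2^2$. For a pairing of $2m$ inputs, expand a signature in tensor products of $I,X,Z,\varepsilon$. Its *Bell coordinates* form a function $\varphi$ on $\mathcal K^m$. This change of coordinates and its inverse are affine gates, so it suffices to prove $\varphi\in\mathscr A$.

A tensor product of members of $\mathcal K$ acts in Bell coordinates as a translation times a sign character. We call these operators Paulis. Input permutations and members of $G$ normalize them.

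Let $\mathcal D$ now consist of the functions whose diagonal operator in Bell coordinates lies in $\mathcal C$. It is closed under products, translations, pinning, and summation.

Join two copies of the signature in (A) along all but their first two edges. A power gives the graph of $\pi_2$ in $\mathcal D$. Composing this relation with its converse gives equality. Equality on two pairs is the operator $\sum_{P\in\mathcal K}P^{\otimes4}$. Two copies sharing a traced wire, with one of its orientations reversed, give $\sum_PP^{\otimes6}$. This is the relation $x+y+z=0$.

By equality, $\varphi^2\in\mathcal D$ for every member of $\mathcal C$. By Proposition 5.2, a nonzero unary in $\mathcal D$ has support of size one or four.

*Every nonempty relation in $\mathcal D$ is a coset.* Call a subgroup of order four in $\mathcal D$ a *line*.

Let $S\in\mathcal D$ contain $0$ and another point, and take a minimal subrelation $S'$ with this property. For $v\in S'\setminus\{0\}$, minimality gives $S'\cap(S'+v)=S'$. So $S'$ is a subgroup. Pinning a nonconstant coordinate leaves only $0$, so $S'$ embeds in that coordinate. Its image is all of $\mathcal K$. Thus $S'$ is a line. It follows that a relation meeting a coset of a line twice contains that coset.

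Suppose $S$ contains $x+\ell$ and $x+\ell'$. Parametrize each line by a nonconstant coordinate, and pull $S$ back along addition to $\mathcal K^2$. The pullback is in $\mathcal D$ and contains both axes. It therefore contains each nontrivial translate of the diagonal, and then each horizontal line. Hence $x+\ell+\ell'\subseteq S$.

Let $H$ be the sum of the lines $\ell$ with $x+\ell\subseteq S$. By the preceding paragraph, $x+H\subseteq S$, and the same lines occur at every point of $x+H$.

If $y\in S\setminus(x+H)$, choose $x'\in x+H$ agreeing with $y$ in as many coordinates as possible. Pin those coordinates. What remains contains $x'+\ell$ for a line $\ell\subseteq H$. Moving along $\ell$ gives one more agreement, a contradiction. So $S=x+H$.

*The phases are affine.* For a given signature, choose a pairing maximizing the size of its support $x+H$. Let $\ell_{ij}$ be the line on which $x_i=x_j$ and all other coordinates vanish.Re-pairing the four inputs of pairs $i,j$ preserves $x_i+x_j$, since this sum records the eigenvalues of $P^{\otimes4}$. On each coset of $\ell_{ij}$ it acts by an invertible matrix with entries $\pm\frac12$. If $\ell_{ij}\not\subseteq H$, then $\ell_{ij}\cap H=0$, and re-pairing quadruples the support. So $H$ contains every $\ell_{ij}$. It is either the sum-zero subgroup or $\mathcal K^m$.

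In the first case take $\ell=\ell_{ij}$ and pin all other pairs to a nonzero slice. This quaternary is a product. Re-pairing it according to its factors leaves one point in its coset of $\ell$. In the second case take a coordinate line $\ell$. A slice along it is a binary $B\in G$, and dressing by $B^{-1}$ leaves one point.

In both cases, an invertible operator $U\in\mathcal C$ normalizes the Paulis, preserves each coset of $\ell$, and reduces one nonzero slice to a point. The support of $U\varphi$ is a coset of some subgroup $H'$. Hence $H'\cap\ell=0$ and $|H'|=|H|/4$.

Conjugate by $U^{-1}$ the characters trivial on $H'$. This gives $4\cdot4^m/|H|$ Paulis having $\varphi$ as an eigenvector, with translation parts in $\ell$. At most $4^m/|H|$ have zero translation part. So every translation in $\ell$ occurs.

The chosen lines generate $H$. For each $v\in H$ we therefore have $\varphi(y+v)=c_v\chi_v(y)\varphi(y)$, where $\chi_v$ is a sign character. Applying this twice gives $c_v\in\mu_4$. Applying it along a basis of $H$ gives $\varphi\in\mathscr A$. ∎

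## 8. Completing the dichotomy

*Proof of Theorem 1.1.* Proposition 2.1 gives recognition and the algorithms. Suppose the problem is not $\mathsf{Mod}_p\mathsf P$-hard. If $\mathcal C$ copies, apply Proposition 3.3. If it has a unary and does not copy, apply Proposition 4.5. Otherwise apply Propositions 6.1 and 7.1. In each case $\mathsf{Tract}(\mathcal F^\circ)$ holds. This finishes the proof for two-sided $\mathcal F$.

For one-sided $\mathcal F$, we must show that $\mathcal F^\circ$ satisfies $\mathsf{EOTract}$. Proposition 3.3 gives this in the copying case. Form (A) is impossible, since its binaries are not all single-weight. In the other cases, up to complementing all bits, each member of $\mathcal F^\circ$ is a product of copies of $\delta_0$ and weighted exactly-one signatures in $K$-coordinates.

The XOR of three support strings has odd weight on each exactly-one block. So it lies in the support or has positive charge. After restricting to a pairing and propagating the pins, each satisfiable connected component is a tree or has one cycle. It has at most two satisfying assignments, so its function belongs to $\mathscr P$. Thus $\mathsf{EOTract}$ holds, and $\mathcal F$ satisfies case 1. ∎

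*Proof of Corollary 1.2.* In $K$-coordinates, $X$ becomes a multiple of $Z$. This signature is irreducible and is nonzero at $00$ and $11$. It excludes cases 1, 2, and 4. ∎
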